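\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\outp}{\mathrm{out}}
\newcommand{\Surf}{\mathrm{Surf}}
\newcommand{\Max}{\textnormal{\textsc{Max}}}
\newcommand{\Dep}{\textnormal{\textsc{Dep}}}
\newcommand{\Ident}{\textnormal{\textsc{Ident}}}
\newcommand{\no}[1]{{}^{*}#1}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\sep}{\textnormal{\$}}
\newcommand{\tr}{\mathsf r}
\newcommand{\tc}{\mathsf c}
\newcommand{\tf}{\mathsf f}

\begin{document}

\title{Tropical automata and \\ finite-stateness of Optimality Theory grammars}
\author{Claude}
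\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A grammar of Optimality Theory maps a word to its best output with respect to
a ranked list of violable constraints. Even if all its components are
finite-state, such a grammar may be equivalent to no finite transducer. We
settle the problem of recognising the grammars that have an equivalent
transducer. This problem is undecidable, and in fact $\Sigma^0_2$-complete,
already for eight constraints of the usual kinds: bans on segments or on pairs
of adjacent segments, \textsc{Max}, \textsc{Dep} and \textsc{Ident}. It is
also undecidable whether two rankings define the same mapping, and whether a
given segment ever surfaces. In contrast, the problem is decidable when the
constraints only read the output, and the matching method of Gerdemann and van
Noord is then complete. We also determine the generative capacity of the
general model. The negative results are obtained by hiding the runs of a
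max-plus automaton in the alignments between one input and one output.
\end{abstract}

\section{Introduction}

Optimality Theory (OT) was proposed by Prince and Smolensky~\cite{PS93} and
has become one of the main frameworks of phonology. Each input word is given a
set of candidates. A first constraint keeps the candidates that violate it the
least, a second one does the same among the survivors, and so on. In the
standard version, the correspondence theory of McCarthy and
Prince~\cite{MP95}, a candidate consists of an output word and of an alignment
of this word with the input. Markedness constraints count forbidden patterns
in the output, and faithfulness constraints count deletions, insertions and
substitutions in the alignment. Following Ellison~\cite{Ellison94},
constraints are represented by weighted automata, so that the evaluation of a
grammar is a computation in the tropical semiring.

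\paragraph*{Finite-stateness}
The rewriting rules that preceded OT define rational relations~\cite{KK94}.
They can thus be compiled into finite transducers, which can be composed and
run backwards. Frank and Satta~\cite{FS98} proved that the same holds in OT if
each constraint takes finitely many values. They also gave an example, due to
Hiller, showing that it fails in general. This raises two questions: which
grammars are \emph{finite-state}, that is, equivalent to a transducer, and can
those be compiled?

Several partial methods are known. Karttunen~\cite{Karttunen98} counts
violations up to a fixed bound. Gerdemann and van Noord~\cite{GvN00} match the
violations of rival candidates with a fixed precision. They speculate that
this is exact for most analyses, and leave correspondence theory for further
investigation. Gerdemann and Hulden~\cite{GH12} extend matching to
faithfulness constraints. Riggle~\cite{Riggle04} gives a construction that
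need not terminate, and Eisner~\cite{Eisner02} compiles variants of OT in
which the comparison of candidates is itself rational. To our knowledge, the
decidability of finite-stateness has remained open.

We prove that it is undecidable for correspondence grammars with eight
elementary constraints (Theorem~\ref{t:main}). Moreover, no compiler handles
all the finite-state grammars, even if it is allowed to behave arbitrarily on
the other ones, and the equivalence of two rankings is undecidable
(Theorem~\ref{t:other}). Earlier hardness results concern the output for a
single input. Hao~\cite{Hao24} proves that this generation problem is
PSPACE-complete, and Lamont~\cite{LamontLI} that it becomes uncomputable when
OT is extended with lexical insertion. No such extension is used here.

\paragraph*{Restriction to constraints on the output}
In~\cite{FS98,Karttunen98,GvN00}, the constraints are evaluated on the output
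word alone. For these grammars we prove that finite-stateness is decidable,
with any number of unbounded constraints (Theorem~\ref{t:dec}). The proof is a
reduction to the unambiguisability of min-plus automata, recently shown
decidable by Almagor, Arbel and Sheinvald~\cite{AASdet,AASun}. We also prove
that matching is exact for some precision if and only if the grammar is
finite-state (Theorem~\ref{t:match}). The undecidability is thus caused by the
alignments, which are evaluated but do not appear in the output.

\paragraph*{Generative capacity}
The surface language of a grammar is the set of all its outputs.
Lamont~\cite{Lamont21} obtained surface languages that are not context-free,
using constraints on subsequences. Eisner~\cite{Eisner02} showed that the
inputs yielding a given output need not form a regular language. We prove that
grammars with finite-state components generate exactly the recursively
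enumerable languages (Theorem~\ref{t:re}). For correspondence grammars, this
only holds up to erasing and renaming of segments, and their surface languages
are recursive (Theorem~\ref{t:comp}).

\paragraph*{Counter machines and tropical automata}
The comparison of max-plus automata is undecidable by a theorem of
Krob~\cite{Krob92}. We use the method of later proofs, in which a run guesses
an error in an execution of a two-counter machine. It is due to Colcombet and
to Almagor, Boker and Kupferman~\cite{ABK11}; Daviaud, Guillon and
Merlet~\cite{DGM17} present and extend Colcombet's polynomially ambiguous
construction. We represent the counters by accumulated weights, as Degorre et
al.~\cite{DDGRT10} do for blind games. Two further difficulties have to be
solved here. The choices of a run must leave no trace in the output, and the
grammar must behave rationally on all the inputs that encode nothing.

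\paragraph*{Organisation of the paper}
Section~\ref{s:def} presents the automata and the grammars.
Section~\ref{s:undec} derives the negative results from a single simulation
lemma. Section~\ref{s:pos} contains the positive results. The simulation lemma
is proved in Section~\ref{s:enc}.

\section{Definitions and first properties}
\label{s:def}

\subsection{Tropical automata}

A \emph{weighted automaton} is a nondeterministic finite automaton with an
integer weight on each transition and on each final state. The weight of an
accepting run is the sum of its transition weights and of its final weight. A
\emph{min-plus} (resp.\ \emph{max-plus}) automaton maps each accepted word to
the least (resp.\ greatest) weight of its accepting runs. The automaton is
\emph{unambiguous} if no word has two accepting runs, and the partial function
that it computes is then called unambiguous too. By product constructions,
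unambiguous functions are effectively closed under difference, restriction to
a regular language, and composition on the right with a morphism.

A relation on words is \emph{rational} if it is computed by a finite
transducer. Rational relations are closed under union, composition, inverse
and restriction to a regular domain, and they map regular languages to regular
languages. We also need the following classical facts~\cite{Eilenberg74}.
\begin{itemize}
\item[(F1)] Every rational relation contains a rational function with the same
domain.
\item[(F2)] Every rational function $s$ is computed by an unambiguous
transducer. Hence $\beta\circ s$ is unambiguous whenever $\beta$ is.
\item[(F3)] A length-preserving relation is rational if and only if it is
regular as a language over pairs of letters.
\end{itemize}

The next lemma is a standard reweighting argument (see for
instance~\cite{LM06}).

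\begin{lemma}
\label{l:zero}
Given an unambiguous automaton computing $h$, one can decide whether $h\ge0$
on its domain. If so, $h^{-1}(0)$ is effectively regular.
\end{lemma}

\begin{proof}
Trim the automaton. By unambiguity, $h\ge0$ if and only if all accepting runs
have nonnegative weight. This fails if there is a negative cycle. Otherwise
one can compute, for each state $q$, the least weight $d(q)$ of a path from
$q$ to a final state, final weight included. Then $h\ge0$ if and only if
$d\ge0$ on the initial states.

In this case, give the \emph{reduced weight} $d(q)$ to an initial state $q$,
$m+d(q')-d(q)$ to a transition of weight $m$ from $q$ to $q'$, and $m-d(q)$ to
a final state $q$ of weight $m$. These weights are nonnegative, and the total
weight of an accepting run is unchanged. So $h^{-1}(0)$ is recognised by
keeping only the initial states, transitions and final states of reduced
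weight $0$.
\end{proof}

\subsection{Optimality Theory grammars}

A \emph{grammar} $G$ consists of:
\begin{itemize}
\item a regular language $C\subseteq E^*$ of \emph{candidates};
\item two morphisms $\inp:E^*\to\Sigma^*$ and $\outp:E^*\to\Delta^*$, where
$\inp$ maps each letter to a letter or to the empty word $\eps$;
\item a list $c_1\gg\dots\gg c_k$ of \emph{constraints}. Each one is a
function $C\to\N$ given by an unambiguous automaton with nonnegative weights.
\end{itemize}
Let $C_0=C$. For $1\le i\le k$ and $x\in\inp(C)$, define
\begin{align*}
f_i(x)&=\min\{c_i(\gamma)\mid \gamma\in C_{i-1},\ \inp(\gamma)=x\},\\
C_i&=\{\gamma\in C_{i-1}\mid c_i(\gamma)=f_i(\inp(\gamma))\}.
\end{align*}
The elements of $C_k$ are the \emph{winners}. They minimise $(c_1,\dots,c_k)$
lexicographically among the candidates with the same input. The grammar
defines the relation $\{(\inp(\gamma),\outp(\gamma))\mid\gamma\in C_k\}$, and
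we write $G(x)$ for the image of $x$. It is \emph{finite-state} if this
relation is rational. Its \emph{surface language} is $\Surf(G)=\outp(C_k)$.

\begin{lemma}[\cite{Ellison94}]
\label{l:gen}
Given $G$ and $x$, the language $G(x)$ is effectively regular.
\end{lemma}

\begin{proof}
Suppose that an automaton is known for $C_{i-1}\cap\inp^{-1}(x)$, and that
this language is nonempty. The minimum $m$ of $c_i$ on it is the weight of a
shortest path. Lemma~\ref{l:zero}, applied to $c_i-m$, gives an automaton for
$C_i\cap\inp^{-1}(x)$. After $k$ steps, apply $\outp$.
\end{proof}

\paragraph*{Correspondence grammars}
Here $\Delta=\Sigma$, and the letters of $\Sigma$ are called \emph{segments}.
The alphabet $E$ is $(\Sigma\cup\{\eps\})^2\setminus\{(\eps,\eps)\}$, the
morphisms $\inp$ and $\outp$ are the two projections, and $C=E^*$. Thus every
word is an input, and every alignment with every word is a candidate. The
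constraints are taken among the following, where $P\subseteq\Sigma$ and the
\emph{feature} $\varphi$ is a map from $\Sigma$ to a finite set.
\begin{itemize}
\item $\Max(P)$ counts the deletions $(a,\eps)$ with $a\in P$.
\item $\Dep(P)$ counts the insertions $(\eps,b)$ with $b\in P$.
\item $\Ident(\varphi)$ counts the letters $(a,b)\in\Sigma^2$ with
$\varphi(a)\ne\varphi(b)$.
\item $\no S$ counts the occurrences of words of $S$ as factors of
$\#\,\outp(\gamma)\,\#$. Here $\#$ is a boundary symbol and
$S\subseteq\Sigma\cup(\Sigma\cup\{\#\})^2$.
\end{itemize}
We write $\Max$ for $\Max(\Sigma)$ and $\Dep$ for $\Dep(\Sigma)$.

\begin{example}
\label{e:maj}
Over $\{a,b\}$, the grammar
$\Max\gg\Dep\gg\no{\{ab,ba\}}\gg\Ident(\mathrm{id})$ maps a word of length
$n$ to $a^n$ or to $b^n$ according to its most frequent letter, and to both in
case of a tie. This is the ``majority rule'' (see~\cite{Bakovic00}). The
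grammar is not finite-state, since the inverse image of $a^*$ is not regular.
\end{example}

\section{Undecidability of finite-stateness}
\label{s:undec}

A \emph{two-counter machine} is a finite directed graph with initial and final
states, whose set of transitions is denoted $T$. Each $t\in T$ has an effect
$\delta(t)\in\{-1,0,1\}^2$ and \emph{tests} a subset of the two counters. A
\emph{path} is a word $w=t_1\cdots t_n$ of consecutive transitions from an
initial state to a final one. Let $m(i)=\delta(t_1)+\dots+\delta(t_i)$. The
path is \emph{valid} if all the $m(i)$ belong to $\N^2$, the coordinates of
$m(i)$ tested by $t_i$ are zero, and $m(n)=(0,0)$. The paths form a regular
language. We denote by $V$ the set of valid paths.

Our grammars have the following form, where the alphabet is a disjoint union
$\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2$ and $P,Q\subseteq\Sigma$:
\begin{equation}
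\label{e:rank}
\no S\gg\Max\gg\Ident(\varphi)\gg\Dep(P)\gg\Dep\gg\Dep(Q)
\gg\no{\Sigma_1}\gg\no{\Sigma_2}.
\end{equation}

\begin{lemma}
\label{l:sim}
From a two-counter machine, one can compute a correspondence grammar $G$ of
the form~\eqref{e:rank} with the following properties, where $G'$ is obtained
from $G$ by exchanging the last two constraints.
\begin{enumerate}
\item $G$ and $G'$ define total functions, and $G'$ is finite-state.
\item $G$ is finite-state if and only if $V$ is regular.
\item $G$ and $G'$ define the same function if and only if $V=\emptyset$.
\item $\Surf(G)\subseteq\Sigma_0^*\cup\Sigma_1^+\cup\Sigma_2^+$ and
$\eps\in\Surf(G)$. There is a morphism $\eta:\Sigma^*\to T^*$, mapping each
segment to a letter or to $\eps$ and erasing $\Sigma_0\cup\Sigma_1$, such that
$\eta(\Surf(G)\cap\Sigma_2^+)=V$.
\end{enumerate}
\end{lemma}

The proof is postponed to Section~\ref{s:enc}.

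\subsection{Recognition and compilation}

\begin{theorem}
\label{t:main}
The problem of determining whether a grammar is finite-state is
$\Sigma^0_2$-complete. It remains $\Sigma^0_2$-hard, and hence undecidable,
for correspondence grammars of the form~\eqref{e:rank} that define total
functions.
\end{theorem}

\begin{proof}
A grammar is finite-state if there exists a transducer that agrees with it on
all inputs. Agreement on one input is decidable by Lemma~\ref{l:gen}. So the
problem is in $\Sigma^0_2$.

For hardness, we reduce from the finiteness of a recursively enumerable set
$X\subseteq\N$, which is $\Sigma^0_2$-complete. By~\cite{Minsky61}, one can
build a deterministic two-counter program that halts from $(2^n,0)$ exactly
when $n\in X$. Precede it with a module that sets the first counter to $1$ and
doubles it a nondeterministically chosen number of times. Follow it with a
deterministic module that empties both counters. The resulting machine has one
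valid path for each $n\in X$, along which a counter reaches $2^n$, and no
other valid path.

If $X$ is finite, then $V$ is finite, hence regular. Conversely, suppose that
$V$ is recognised by a trim deterministic automaton. Two prefixes that lead to
the same state have a common completion in $V$. Since valid paths end with
counters $(0,0)$, these prefixes have the same counter values. The counters
are therefore bounded on valid paths, and $X$ is finite. We conclude with
Lemma~\ref{l:sim}.
\end{proof}

\begin{theorem}
\label{t:other}
For correspondence grammars of the form~\eqref{e:rank}:
\begin{enumerate}
\item it is undecidable whether exchanging the last two constraints changes
the relation;
\item it is undecidable whether a given segment occurs in the surface
language;
\item no algorithm outputs an equivalent transducer for every finite-state
grammar, whatever it does on the other grammars.
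\end{enumerate}
\end{theorem}

\begin{proof}
Use the previous machines with $X\subseteq\{0\}$. It is undecidable whether
$V$ is empty, while $V$ is finite and so $G$ is finite-state. The first claim
is then item~3 of Lemma~\ref{l:sim}. By item~4, $V$ is nonempty exactly when
some segment of $\Sigma_2$ occurs in $\Surf(G)$. This gives the second claim.
It also gives the third one, since this condition can be tested on a
transducer.
\end{proof}

\subsection{Surface languages}

\begin{theorem}
\label{t:re}
The surface languages of grammars are exactly the recursively enumerable
languages. Moreover, every recursively enumerable language containing $\eps$
is obtained from the surface language of a correspondence grammar by erasing
some segments and renaming the others.
\end{theorem}

\begin{proof}
Surface languages are recursively enumerable by Lemma~\ref{l:gen}. Conversely,
let $L\subseteq A^*$ be recursively enumerable. It is accepted by a
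two-counter automaton~\cite[Chapter~8]{HMU}. So there are a machine and a
labelling $\nu:T\to A\cup\{\eps\}$ such that $\nu(V)=L$. The grammar of
Lemma~\ref{l:sim} satisfies $\nu(\eta(\Surf(G)))=L\cup\{\eps\}$, which proves
the second statement.

For the first one, the empty language is obtained with $C=\emptyset$.
Otherwise fix $u\in L$. Append a new letter $e$ to the candidates of $G$ whose
output is in $\Sigma_2^+$, and a new letter $e'$ to the other ones. These two
letters are ignored by $\inp$ and by the constraints. Let the new output
morphism be $\nu\circ\eta\circ\outp$ on $E$, and let it map $e$ to $\eps$ and
$e'$ to $u$. The winners ending with $e$ produce $L$, and the other winners
produce $u$.
\end{proof}

\section{Decidability in restricted cases}
\label{s:pos}

\subsection{Restriction to constraints on the output}

A grammar is \emph{output-evaluated} if each $c_i$ equals $\beta_i\circ\outp$
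on $C$, for some unambiguous function $\beta_i$. We use the following result
of Almagor, Arbel and Sheinvald~\cite{AASun}, which relies on~\cite{AASdet}
and allows initial and final weights: \emph{it is decidable whether the
function computed by a min-plus automaton with integer weights is
unambiguous.}

\begin{theorem}
\label{t:dec}
For an output-evaluated grammar, the following statements are equivalent.
\begin{enumerate}
\item The grammar is finite-state.
\item The functions $f_1,\dots,f_k$ are unambiguous.
\item The languages $C_1,\dots,C_k$ are regular.
\end{enumerate}
They are decidable, and when they hold an equivalent transducer can be
computed.
\end{theorem}

\begin{proof}
Assume~1. By (F1), the relation contains a rational function $s$ with domain
$\inp(C)$. For $x$ in this domain, $s(x)$ is the output of a winner $\gamma$
with input $x$. As $\gamma\in C_i$, we have
$f_i(x)=c_i(\gamma)=\beta_i(s(x))$. So~2 follows from (F2).

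Assume~2. If $C_{i-1}$ is regular, then the restriction of $c_i-f_i\circ\inp$
to $C_{i-1}$ is unambiguous and nonnegative. Its set of zeros is $C_i$, which
is regular by Lemma~\ref{l:zero}. So~3 follows by induction. Finally, an
automaton for $C_k$ becomes a transducer for the grammar when each label $e$
is replaced with $(\inp(e),\outp(e))$. So~3 implies~1.

The algorithm treats $i=1,\dots,k$ in turn. Given an automaton for $C_{i-1}$,
restrict $c_i$ to $C_{i-1}$ and replace each label $e$ with $\inp(e)$. The
weights are nonnegative, so the $\eps$-transitions can be removed by
shortest-path computations. This gives a min-plus automaton for $f_i$. If
$f_i$ is not unambiguous, the answer is negative. Otherwise, enumerate the
unambiguous automata $U$ with domain $\inp(C)$. Stop when the restriction $h$
of $c_i-U\circ\inp$ to $C_{i-1}$ satisfies
\[
h\ge0\qquad\text{and}\qquad\inp(h^{-1}(0))=\inp(C).
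\]
These conditions are decidable by Lemma~\ref{l:zero}, and they say exactly
that $U$ computes $f_i$. So the search ends, and yields an automaton for
$C_i=h^{-1}(0)$.
\end{proof}

\begin{corollary}
For any grammar, it is decidable whether the set of winners is regular.
Finite-stateness is decidable for the correspondence grammars whose first two
constraints are $\Max$ and $\Dep$, as in Example~\ref{e:maj}.
\end{corollary}

\begin{proof}
Replace $\outp$ with the identity. The new grammar is output-evaluated, and it
is finite-state exactly when $C_k$ is regular. For the second claim, the
identity alignment satisfies $\Max$ and $\Dep$, so all winners are words over
$\Sigma^2$. By (F3), the grammar is finite-state if and only if $C_k$ is
regular.
\end{proof}

\subsection{Completeness of the matching method}

Fix a constraint $c_i$ and a candidate $\gamma$ whose input has length $n$.
For $1\le j\le n$, let $u_\gamma(j)$ be the weight accumulated by the
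accepting run of $c_i$ on $\gamma$ once the $j$th input letter has been read.
Let $u_\gamma(n+1)=c_i(\gamma)$. The \emph{matching filter of precision $p$}
removes $\gamma$ from a set of candidates if there are a candidate $\gamma'$
in this set with the same input, and a nondecreasing map
$r:\{1,\dots,n+1\}\to\N$, such that
\[
r(n+1)=c_i(\gamma)-c_i(\gamma')\ge1
\qquad\text{and}\qquad
|u_{\gamma'}(j)+r(j)-u_\gamma(j)|\le p\quad\text{for all }j.
\]
This is the filter with global permutation of~\cite{GvN00}, written with
prefix counts. It adds at least one violation mark to those of $\gamma'$, and
then moves the marks so that at most $p$ of them cross any letter. A
transducer with a bounded counter performs this comparison, so the filter
preserves regularity. We say that matching is \emph{exact with precision $p$}
if, for every $i$, the filter for $c_i$ turns $C_{i-1}$ into $C_i$.

\begin{theorem}
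\label{t:match}
An output-evaluated grammar is finite-state if and only if matching is exact
with some precision.
\end{theorem}

The argument is close to the bound on gaps between runs given in~\cite{AASun}.

\begin{proof}
If matching is exact, all the $C_i$ are regular. Conversely, let the grammar
be finite-state and fix $i$. The filter never removes an element of $C_i$. By
Theorem~\ref{t:dec}, $f_i$ is computed by an unambiguous automaton $U$.
Consider the trim product automaton for $h=c_i-U\circ\inp$ on $C_{i-1}$, and
the map $d$ from the proof of Lemma~\ref{l:zero}.

Let $\gamma\in C_{i-1}$ have input $x$, of length $n$. Let $v(j)$ be the
weight of the first $j$ transitions of the accepting run of $U$ on $x$. Once
the $j$th input letter has been read, the run of the product on $\gamma$ is in
some state $q_j$, and its accumulated reduced weight is
\[
r_\gamma(j)=u_\gamma(j)-v(j)+d(q_j).
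\]
Set $r_\gamma(n+1)=h(\gamma)$. The map $r_\gamma$ is nonnegative and
nondecreasing.

Suppose that $\gamma\notin C_i$. Take $\gamma'\in C_i$ with input $x$, and let
$q'_j$ be its states. Then $r_{\gamma'}=0$, and so for $j\le n$,
\[
u_{\gamma'}(j)+r_\gamma(j)-u_\gamma(j)=d(q_j)-d(q'_j).
\]
Also $r_\gamma(n+1)=c_i(\gamma)-c_i(\gamma')\ge1$. Hence $\gamma$ is removed
as soon as $p\ge2\max|d|$. Take the largest of these bounds over $i$.
\end{proof}

\subsection{Restriction to a single output}

\begin{theorem}
\label{t:comp}
Given a correspondence grammar $G$ and a word $y$, the set
$\{x\mid y\in G(x)\}$ is effectively regular. In particular, $\Surf(G)$ is
recursive.
\end{theorem}

\begin{proof}
If $c_i=\Max(P)$, let $\tilde c_i(\gamma)$ be minus the number of letters of
$\gamma$ that belong to $P\times\Sigma$. Otherwise let $\tilde c_i=c_i$. The
difference $c_i-\tilde c_i$ only depends on the input, so the winners are
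those of $\tilde c=(\tilde c_1,\dots,\tilde c_k)$. Each $\tilde c_i$ is
computed by a deterministic automaton whose weights are all nonnegative or all
nonpositive. For each integer $m$, the conditions $\tilde c_i=m$ and
$\tilde c_i<m$ therefore define effectively regular sets.

For $v\in\Z^k$, let $I_v$ be the set of candidates with output $y$ and
$\tilde c=v$. Let $J_v$ be the set of candidates with $\tilde c$
lexicographically smaller than $v$. Both sets are effectively regular, and
$I_v$ is empty unless $|v_i|\le2|y|+1$ for all $i$. The required set is the
finite union of the sets $\inp(I_v)\setminus\inp(J_v)$.
\end{proof}

\section{Encoding of two-counter machines into alignments}
\label{s:enc}

We now prove Lemma~\ref{l:sim}. An input that encodes a path will have two
competing outputs. The first one is a periodic word. Its alignments with the
input are the runs of a max-plus automaton, which looks for an error in the
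path. The second one is a padded copy of the input, which costs as much as a
run that finds no error. Every other input will have a candidate that violates
no constraint.

\paragraph*{A max-plus automaton shaped as a chain}
Let $\Theta=\{\pi\}\cup(T\times\{1,2\})$, where $\pi$ is a padding letter.
With a path $w=t_1\cdots t_n$ we associate the word
\[
\widehat w=\pi^7\,(t_1,1)(t_1,2)\cdots(t_n,1)(t_n,2)\,\pi^8
=\theta_0\cdots\theta_{N-1},\qquad N=2n+15 .
\]
The states of the automaton are $0,\dots,7$. Each state $j$ carries a linear
form $\lambda_j$ of the counters $(m_1,m_2)$:
\[
\lambda_0=-m_1,\quad\lambda_2=-m_2,\quad\lambda_4=m_1,\quad\lambda_6=m_2,
\qquad\lambda_j=0\ \text{ for odd } j .
\]
Reading $\theta$ in state $j$ earns a gain $g(j,\theta)\in\{0,1\}$. We set
$g(j,\pi)=0$, and
\[
g(j,(t,1))=1\iff\lambda_j(\delta(t))\ge0,\qquad
g(j,(t,2))=1\iff\lambda_j(\delta(t))=1 .
\]
Thus reading $(t,1)(t,2)$ in state $j$ earns $1+\lambda_j(\delta(t))$. The
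following pairs are called \emph{moves}:
\begin{itemize}
\item $(j,\pi)$ for all $j\le6$;
\item $(0,(t,2))$ and $(2,(t,2))$ for all $t$;
\item $(4,(t,2))$ if $t$ tests the first counter, and $(6,(t,2))$ if $t$ tests
the second one.
\end{itemize}
A \emph{run} on $\widehat w$ is a sequence $j_0=0,j_1,\dots,j_{N-1}$ such
that, for each $i<N-1$, either $j_{i+1}=j_i$, or $j_{i+1}=j_i+1$ and
$(j_i,\theta_i)$ is a move. Its gain is $\sum_i g(j_i,\theta_i)$. It is
\emph{complete} if $j_{N-1}=7$.

\begin{lemma}
\label{l:chain}
The word $\widehat w$ has complete runs. Their greatest gain $g^*(w)$ is at
least $n$, with equality if and only if $w$ is valid.
\end{lemma}

\begin{proof}
The prefix $\pi^7$ allows a run to reach any state $j$, and the suffix $\pi^8$
allows any run to be completed. This settles the case $n=0$, so let $n\ge1$.
If $j$ is odd, the run stays in $j$ until the suffix and earns $n$. If $j$ is
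even, the run reads the first $i$ pairs in state $j$, for some $1\le i\le n$,
and the remaining ones in state $j+1$. It earns $n+\lambda_j(m(i))$.

For $j\in\{0,2\}$, every $i$ is possible. For $j\in\{4,6\}$, the possible
values are $i=n$ and those for which $t_i$ tests the corresponding counter.
Hence $g^*(w)=n$ exactly when the counters are never negative, and are not
positive when tested nor at the end. This is the definition of validity.
\end{proof}

\paragraph*{Runs as embeddings}
Let $\Gamma=(\Theta\times\Z/8\Z)\cup\{\sep,\bot\}$. The \emph{code} of the
path $w$ is the following word of length $2N$, where the second components are
taken modulo $8$:
\[
\code w=(\theta_0,0)\,\sep\,(\theta_1,1)\,\sep\cdots(\theta_{N-1},N-1)\,\sep .
\]
The map $w\mapsto\code w$ is an injective rational function. In particular,
the set $W$ of all codes is regular.

A \emph{typed letter} is a letter $a\in\Gamma$, called its \emph{base},
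together with one of three types: \emph{rigid}, \emph{costly} or \emph{free}.
We write $a^\tr$, $a^\tc$ and $a^\tf$. An \emph{embedding} of a word
$z\in\Gamma^*$ into a typed word $Y$ is a strictly increasing map from the
positions of $z$ to those of $Y$ such that:
\begin{itemize}
\item each letter $a$ is sent to a typed letter with base $a$;
\item every rigid position of $Y$ is \emph{matched}, that is, in the image.
\end{itemize}
The \emph{cost} of an embedding is the pair formed by the number of unmatched
positions and the number of unmatched costly positions. Costs are compared
lexicographically.

For $p\in\Z/8\Z$ and $a=(\theta,\tau)$, let $j(a,p)\in\{0,\dots,7\}$ be the
residue of $\tau-p$. Define the \emph{slot} of $a$ to be $a^\tc\bot^\tf$ if
$g(j(a,p),\theta)=1$, and $a^\tf\bot^\tc$ otherwise. Let $B_p$ be the
concatenation of the slots of the $8|\Theta|$ letters $a$, in a fixed order.
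Let $A_p$ be obtained from $B_p$ by replacing the slot of $a$ with
$\bot^\tf\bot^\tc$ whenever $(j(a,p),\theta)$ is not a move. Define the
\emph{cells} $U_p$ and the words $Y_M$, for $M\ge1$, by
\[
U_p=(A_p\,\sep^\tf)^7\,B_p\,\sep^\tr,\qquad Y_M=U_0U_1\cdots U_{M-1},
\]
with indices modulo $8$. Every cell has length $\ell=128|\Theta|+8$ and
contains $\kappa=64|\Theta|$ costly letters. Its last letter is its only rigid
letter.

\begin{lemma}
\label{l:embed}
Among the embeddings of $\code w$ into the words $Y_M$, the least cost is
\[
\bigl((2n+8)\ell-2N,\ (2n+8)\kappa-g^*(w)\bigr),
\]
and it is only attained for $M=2n+8$.
\end{lemma}

\begin{proof}
Consider an embedding into $Y_M$. Let $p_i\in\{0,\dots,M-1\}$ be the index of
the cell to which $(\theta_i,i)$ is sent. The last letter of each cell must be
matched with a separator $\sep$ of $\code w$. There is no separator before
$(\theta_0,0)$, and exactly one after each letter $(\theta_i,i)$. Therefore
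\[
p_0=0,\qquad p_{i+1}-p_i\in\{0,1\},\qquad p_{N-1}=M-1 .
\]
Let $j_i=i-p_i$, so that $j_0=0$, $j_{i+1}-j_i\in\{0,1\}$ and $j_{N-1}=N-M$.

We check by induction that $(j_i)$ is a run. Suppose that $j_i\le7$, so that
$j_i=j((\theta_i,i),p_i)$. If $j_{i+1}=j_i+1$, then $p_{i+1}=p_i$. The
separator that follows $(\theta_i,i)$ is then sent to a free separator of this
cell. So $(\theta_i,i)$ is sent into a copy of $A_{p_i}$. This means that
$(j_i,\theta_i)$ is a move, and in particular $j_{i+1}\le7$. Moreover,
$(\theta_i,i)$ is sent to a costly letter exactly when $g(j_i,\theta_i)=1$,
and no separator is costly. So the gain of the run is the number of matched
costly positions.

Conversely, consider a run. Let $p_i=i-j_i$ and $M=N-j_{N-1}$. For each
$p<M$, the indices $i$ with $p_i=p$ form an interval of between one and eight
elements, and $(j_i,\theta_i)$ is a move for all of them except possibly the
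last. Send the letters other than the last one, with their separators, into
successive copies of $A_p\,\sep^\tf$ in the cell of index $p$. Send the last
one, with its separator, into $B_p\,\sep^\tr$. This is an embedding into
$Y_M$, and its associated run is the given one.

The possible costs are thus the pairs $(M\ell-2N,\ M\kappa-g)$, where $g$ is
the gain of a run that ends in state $N-M$. The first coordinate is least when
the run is complete, that is, when $M=N-7=2n+8$. The second one is then least
when $g=g^*(w)$.
\end{proof}

\paragraph*{The padded copy}
Let $Z_w$ be the typed word obtained from $\code w$ as follows. Make all its
letters rigid. After each of the $n$ letters of the form $((t,2),\tau)$,
insert the word
\[
(\bot^\tc)^{2\kappa-1}(\bot^\tf)^{2\ell-2\kappa-3}.
\]
Finally, append $(\bot^\tc)^{8\kappa}(\bot^\tf)^{8\ell-8\kappa-30}$. All the
exponents are positive. A code contains no $\bot$, and all the other letters
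of $Z_{w'}$ are rigid. So $\code w$ embeds into $Z_{w'}$ only if $w'=w$. In
this case the embedding is unique, and its cost is
\begin{equation}
\label{e:copy}
\bigl(n(2\ell-4)+8\ell-30,\ n(2\kappa-1)+8\kappa\bigr)
=\bigl((2n+8)\ell-2N,\ (2n+8)\kappa-n\bigr).
\end{equation}

\paragraph*{The grammar}
Consider the following three languages of typed words:
\begin{align*}
K_0&=\{Y\mid\text{all letters of $Y$ are rigid and its base word is not in }W\},\\
K_1&=\{Y_M\mid M\ge1\},\\
K_2&=\{Z_w\mid w\text{ is a path}\}.
\end{align*}
They are effectively regular. Take complete deterministic automata
$D_0,D_1,D_2$ for them, with disjoint sets of states, and let $\Sigma_i$ be
the set of transitions of $D_i$. For a segment $\sigma\in\Sigma$, let
$\varphi(\sigma)\in\Gamma$ be the base of its label. Since $D_0$ is complete,
$\varphi$ extends to a surjective morphism $\Sigma^*\to\Gamma^*$. Let $P$
(resp.\ $Q$) be the set of segments whose label is rigid (resp.\ costly). Let
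$S$ consist of:
\begin{itemize}
\item the words $\#\sigma$ such that the source of $\sigma$ is not initial;
\item the words $\sigma\#$ such that the target of $\sigma$ is not final;
\item the words $\sigma\sigma'$ such that the target of $\sigma$ is not the
source of $\sigma'$.
\end{itemize}
Together with~\eqref{e:rank}, this defines $G$ and $G'$.

\begin{proof}[Proof of Lemma~\ref{l:sim}]
An output satisfies $\no S$ exactly when it is an accepting run of one of the
$D_i$. This includes the empty word, which we regard as the run of $D_0$ on
$\eps\in K_0$. Hence a candidate with input $x$ that satisfies the first four
constraints is the same thing as an accepting run $y$, together with an
embedding of $\varphi(x)$ into the label of $y$. The values of $\Dep$ and
$\Dep(Q)$ on this candidate form the cost of the embedding.

Suppose first that $\varphi(x)\notin W$. Let $y_0(x)$ be the run of $D_0$ on
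the rigid copy of $\varphi(x)$. Aligned letter by letter with $x$, it violates
none of the eight constraints. Conversely, the output of a candidate with no
violation is an accepting run of $D_0$ with base word $\varphi(x)$, so it
equals $y_0(x)$. Both grammars thus map $x$ to $y_0(x)$ only.

Suppose now that $\varphi(x)=\code w$, with $w$ of length $n$. This word
embeds into no word of $K_0$, since all positions would have to be matched.
Let $y_1(x)$ be the run of $D_1$ on $Y_{2n+8}$, and $y_2(x)$ the run of $D_2$
on $Z_w$. By Lemma~\ref{l:embed} and~\eqref{e:copy}, these are the only
outputs that can survive the first five constraints, and both do. The best
value of $\Dep(Q)$ is $(2n+8)\kappa-g^*(w)$ for $y_1(x)$, and
$(2n+8)\kappa-n$ for $y_2(x)$. By Lemma~\ref{l:chain}, $y_1(x)$ is strictly
better if $w$ is not valid. If $w$ is valid, they tie, and the seventh
constraint selects $y_2(x)$ in $G$ and $y_1(x)$ in $G'$. To sum up, writing
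$\code V$ for the set of codes of valid paths, the outputs are:
\[
\begin{array}{c|ccc}
 & \varphi(x)\notin W & \varphi(x)\in W\setminus\code V & \varphi(x)\in\code V\\
\hline
G & y_0(x) & y_1(x) & y_2(x)\\
G' & y_0(x) & y_1(x) & y_1(x)
\end{array}
\]

The maps $y_0,y_1,y_2$ are rational functions. Indeed, a transducer produces
the rigid copy and the padded copy letter by letter. It produces
$Y_{2n+8}=Y_{N-7}$ by writing one cell at each separator after the first
seven. It then remains to simulate $D_i$ and to write its transitions.

Since $W$ is regular, item~1 follows from the table. If $V$ is regular, the
three columns are regular conditions on $x$, so $G$ is finite-state.
Conversely, if $G$ is finite-state, the inverse image of $\Sigma_2^+$ is
regular. This language is $\varphi^{-1}(\code V)$. As $\varphi$ is surjective,
$\code V$ is regular, and so is its inverse image $V$ under
$w\mapsto\code w$. This proves item~2. Item~3 follows from the last column and
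the surjectivity of $\varphi$. For item~4, let $\eta$ map each segment of
$\Sigma_2$ with base $((t,2),\tau)$ to $t$, and erase all the other segments.
Then $\eta(y_2(x))=w$ whenever $\varphi(x)=\code w$, and the table gives the
result.
\end{proof}

\begin{remark}
The winners never violate the first four constraints. These can therefore be
ranked in any order, and $\Ident(\varphi)$ can be replaced with several
constraints on binary features that together determine $\varphi$. Likewise,
the results still hold if candidates may reorder, split or merge segments,
provided the usual constraints against these operations are ranked on top.
\end{remark}

\section{Conclusion and open questions}

Whether an OT grammar is finite-state can be decided when its constraints only
read the output, and the matching method then compiles every finite-state
grammar. As soon as alignments are evaluated and then forgotten, both
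recognition and compilation become impossible, even for the elementary
constraints of correspondence theory.

Our construction uses two constraints, $\Dep(P)$ and $\Dep(Q)$, that are
restricted to a class of segments. We do not know whether finite-stateness is
decidable when only the unrestricted $\Max$ and $\Dep$ are allowed, together
with $\Ident$ and markedness constraints. The alphabet of our grammars also
grows with the machine. It would be interesting to know what happens over a
fixed small alphabet, with bans on longer factors.

Finally, Theorem~\ref{t:dec} relies on the general algorithm for
unambiguisability. The min-plus automata that come from local constraints are
rather special, and one may hope for natural classes of grammars where an
efficient test exists.

\end{document}
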